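# Provable thresholds and optimal rates of quantum LDPC memories for erasure-biased processors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Converting gate errors into erasures relaxes the hardware requirements of quantum error correction. Pecorari and Pupillo found numerically that, at 98% conversion, La-cross quantum low-density parity-check (LDPC) codes have circuit-level thresholds of up to 4.6% for unbiased erasures and 7.2% for biased erasures. Here we prove that, in the same noise model, LDPC memories of constant rate have thresholds of at least 37% and 50%. We also bound the rate of every memory, with ancillas counted. For pure biased erasure of probability $p$ the bounds meet, and the optimal rate is exactly $1-p$. For pure unbiased erasure it lies between $1-2p$ and $(1-p)/(1+p)$. These memories have very large, though constant, check weights and cycle times. For La-cross and Bivariate Bicycle codes themselves, we give circuits with bounded ancilla overhead that reduce pure circuit-level erasure to code-capacity erasure, with proved thresholds from 14.6% up to nearly 20%. All results are analytical.

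## I. Introduction

A quantum memory is judged by how much noise it tolerates and by how many physical qubits it spends on each logical qubit. The surface code [1] does well on the first count and poorly on the second. LDPC codes such as the Bivariate Bicycle (BB) [2] and La-cross [3] codes save qubits, usually at the cost of a lower threshold.

Both figures improve when most errors are erasures, whose locations are known. In Alkaline-earth-like atoms, a fraction $R_e\approx0.98$ of gate errors can in principle be flagged [4]. The flagged errors can further be biased towards $Z$, which gives thresholds of up to 10.3% for topological codes [5].

Pecorari and Pupillo [6] brought these noise models to LDPC codes. At $R_e=0.98$ their simulations give La-cross thresholds of 4.0–4.6% for unbiased erasures and 6.8–7.2% for biased ones, against 5.6% and 10.1% for the surface code. For BB codes the threshold saturates near 1.2%. Later simulations of codes with higher rate give 1.9% [7].

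Much more is known to be possible when overhead is ignored and every error is flagged. Knill showed that teleportation tolerates any erasure probability below $1/2$ if storage is perfect [8]. Cluster-state schemes tolerate even more frequent flagged failures, with unflagged error rates of order $10^{-4}$ in simulations [9]. For unflagged noise, postselected ancillas give estimated thresholds of a few percent [10] and a proved threshold of $1.04\times10^{-3}$ with all locations noisy [11]. At $R_e=0.98$, an unflagged error rate of this last size corresponds to $p\approx5\%$. To our knowledge, the best rate of a memory in the model of Ref. [6] has not been determined.

In this work we let syndrome extraction react to the erasure flags, and obtain three results.

1. For any CSS LDPC code, small ancilla states remove all measurement errors and hook errors caused by erasures (Theorem 1).
2. Concatenated LDPC codes achieve an explicit rate under mixed erasure and Pauli noise. At $R_e=0.98$ it is positive up to $p=37\%$ for unbiased and $p=50\%$ for biased erasures (Theorem 2).
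3. No memory has rate above $1-pR_e$, or above $(1-pR_e)/(1+pR_e)$ if the erasures are unbiased (Theorem 3).

Section II defines the noise model. Section III gives the constructions and results, and Sec. IV discusses their cost. The longer proofs are in the Appendices.

## II. Overview of the erasure noise model

We use the model of Ref. [6], with CZ gates between arbitrary pairs of qubits. Each gate fails independently with probability $p$.

- With probability $p_e=pR_e$ it raises a flag and is followed by a uniformly random element of $\{I,X,Y,Z\}^{\otimes2}$ (*unbiased erasure*) or of $\{I,Z\}^{\otimes2}$ (*biased erasure*).
- With probability $p(1-R_e)$ it is followed by a uniformly random nonidentity two-qubit Pauli operator, without a flag.

Idling and single-qubit unitaries, resets and projective measurements are ideal. A CNOT is a CZ between Hadamard gates, so no bias-preserving CNOT is assumed. Classical control is free. We write

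$$q=\frac{p(1-R_e)}{1-p_e},\qquad r=\frac{4q}{15-12q},\tag{1}$$

where $q$ is the error probability of an unflagged gate.

With ideal idling, a memory could simply do nothing. To compare arbitrary protocols we therefore add a background noise: in each time step, each qubit is replaced by the maximally mixed state with probability $\delta$, without a flag.

Consider memories that store $K$ logical qubits in $N_{\rm tot}$ physical qubits, ancillas included. Encoding and final decoding are ideal, and any adaptive circuit may run in between. A rate $R$ is *achievable* if, for some $\delta>0$, there are such memories with $N_{\rm tot}\to\infty$ and $K/N_{\rm tot}\ge R$ whose entanglement infidelity after $N_{\rm tot}$ steps tends to zero. The *capacity* $Q$ is the supremum of achievable rates.

A random set is *local stochastic* with parameter $\eta$ if it contains each fixed set $I$ with probability at most $\eta^{|I|}$. We identify binary vectors with their supports.

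## III. Quantum LDPC codes

### A. La-cross and Bivariate Bicycle codes

In this subsection $R_e=1$ and $\delta=0$. Consider an $[[N,K,D]]$ CSS code with checks of weight at most $w$, in which each qubit belongs to at most $c$ checks of each type. La-cross and BB codes have $w=6$ and $c=3$.

We use two circuits. Both consume small graph states, whose preparation is restarted until no flag occurs. Their ingredients are known: disposable arms [12], foliation [13], and measuring out the end of a failed bond [14]. Confining erasures to single time slices raises the thresholds of topological codes [15], and the circuits below do this for every CSS code.

**Star circuit, for biased erasures.** To measure a $Z$ check, prepare a hub in $|+\rangle$ joined by CZ gates to $w$ leaves in $|+\rangle$. Apply a CZ between each data qubit of the check and its own leaf.

- If there is no flag, measure the leaf in $Y$. For hub value $h$ and data value $d$, this multiplies the state by $(\pm i)^{h\oplus d}=(\pm i)^h(\pm i)^d(-1)^{hd}$. This is a CZ between hub and data, up to known phase gates, which we undo.
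- If there is a flag, measure both the leaf and the data qubit in $Z$.

Finally measure the hub in $X$. Its outcome and the direct outcomes together give the value of the check. A round measures all $Z$ checks, and then all $X$ checks in the Hadamard-rotated basis.

**Hub circuit, for either kind of erasure.** An *arm* on a hub $h$ is a graph-state path $h$–$a$–$b$. Measuring $a$ in $Z$ detaches the arm, whatever has happened to its tip $b$.

To *link* two hubs, apply a CZ to the tips of one arm of each. After a flag, detach both arms. Otherwise measure the four arm qubits in $X$. The measurement of $a$ fixes the value of $b$ to that of $h$, up to a known bit, so the net effect is a CZ between the hubs up to known Pauli operators. With $m$ arms reserved on each side, a link fails with probability $p^m$ and never damages a hub.

For each data qubit $j$, prepare two hubs $u_j,v_j$ joined by a CZ, each with $cm$ arms. For each check, prepare a hub with $wm$ arms. Since CZ gates commute, we may treat each bond as made at the moment it is needed.

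Recall that a CZ to a qubit in $|+\rangle$, followed by an $X$ measurement of the source, moves the state and applies a Hadamard. If the source is measured in $Z$ instead, the result is the same move preceded by a $Z$ measurement. A round has three steps.

1. Apply a Hadamard to qubit $j$ and move it to $u_j$. After a flag, take a fresh pair of hubs and count $j$ as erased.
2. Link $u_j$ to the hubs of its $Z$ checks, and measure those hubs in $X$. Move the qubit to $v_j$, measuring $u_j$ in $X$ if all its links succeeded and in $Z$ otherwise.
3. Link $v_j$ to the hubs of its $X$ checks, and measure those hubs in $X$. If a link of $v_j$ failed, measure $v_j$ in $Z$ and keep it. After a Hadamard, $v_j$ is the new data qubit.

Unused arms are detached.

Let $P(\varepsilon)$ be the probability that a set containing each data qubit independently with probability $\varepsilon$ supports a nontrivial $X$-type logical operator, plus the same probability for $Z$ type.

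**Theorem 1.** *With decoding by Gaussian elimination, $T$ noisy rounds followed by an ideal one fail with probability at most $(T+1)P(\varepsilon)$, where*

$$\varepsilon_{\rm star}=1-(1-p)^c,\qquad \varepsilon_{\rm hub}=1-(1-p)(1-p^m)^c.\tag{2}$$

*Proof.* In both circuits, the $Z$ half of a round measures $Z_j$ on a known set of qubits, together with the product of $Z$ over the linked qubits of each check. This amounts to measuring every $Z$ check without error and dephasing the known set. The $X$ half is the mirror image.

Between two consecutive measurements of the $X$ checks, a qubit can therefore acquire a $Z$ error only at a known location. In the star circuit this requires a flag on one of at most $c$ gates. In the hub circuit it requires a flag in step 1 or the failure of one of at most $c$ links. These events involve disjoint gates for different qubits, so they are independent, with probability at most that in Eq. (2).

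The decoder picks any $Z$ error on the known set that explains the change of syndrome. It succeeds unless this set supports a nontrivial $Z$-type logical operator. The same holds for $X$ errors, and a union bound completes the proof. ∎

The circuit-level threshold of the hub circuit thus approaches the code-capacity erasure threshold as $m$ grows. The latter is at least $1/(w-1)$ whenever $D/\log N\to\infty$, by the bound [16]

$$P(\varepsilon)\le \frac{2N\,[(w-1)\varepsilon]^D}{1-(w-1)\varepsilon}.\tag{3}$$

This bound follows by building a minimal logical operator one qubit at a time, each time choosing one of at most $w-1$ other qubits in the first violated check.

For La-cross codes with a fixed generating polynomial, $D=\Theta(\sqrt N)$. Equations (2) and (3) then give thresholds of at least **14.6%** for $m=2$ and **18.4%** for $m=3$, tending to 20% for large $m$. The same bounds hold for every BB family with $D/\log N\to\infty$.

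Equation (3) is conservative. The code-capacity threshold of BB codes has been estimated numerically as 0.488 [17]. If that estimate is used, Theorem 1 gives about 31% for $m=2$, and 20% for the star circuit, for which Eq. (3) alone gives only 7.1%. The surface code also gains: its code-capacity threshold of $1/2$ [18] gives 29% with the star circuit.

### B. Concatenated codes of constant rate

We now allow Pauli errors. We concatenate an inner code of constant size with a high-rate outer LDPC code, a common route to constant overhead [19]. Every inner operation is performed by Knill teleportation [8].

For biased erasures we use a Bell measurement that still returns its $ZZ$ outcome after a flag, in the spirit of the fusions of Ref. [5]. An erasure then costs one syndrome bit instead of two.

The main difficulty is to prepare large ancilla states with little noise when $q$ is as high as 2%. Preparation with local stochastic output noise is known to be possible at sufficiently small error rates [20]. We need the following quantitative version, proved in Appendix A.

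**Lemma 1.** *Let $r\le1/160$ and $\delta=0$. For every CSS state $|\psi\rangle$ and every $\gamma>0$, there is a postselected circuit with positive acceptance probability and the following property. Conditioned on acceptance, it outputs $X^{e_X}Z^{e_Z}|\psi\rangle$, and there is a "good" event of probability at least $1-\gamma$ such that, for all sets $I$,*

$$\Pr[I\subseteq e_X,\ \text{good}]\le(1.25\,r)^{|I|},\qquad \Pr[I\subseteq e_Z,\ \text{good}]\le(4.5\,r)^{|I|}.$$

Let $H_2$ be the binary entropy and $\tilde H(\eta)=H_2(\eta)+\log_2(1+\eta)$. For biased and unbiased erasures, respectively, define

$$R_{\rm b}=1-p_e-\tilde H(4.5r)-(1-p_e)\tilde H(15.5r),\tag{4}$$

$$R_{\rm u}=1-2p_e-(1-p_e)\big[\tilde H(4.5r)+\tilde H(11r)\big].\tag{5}$$

**Theorem 2.** *Let $r\le1/160$. Every positive rate below $R_{\rm b}$ (biased) or $R_{\rm u}$ (unbiased) is achieved by a family of CSS LDPC codes, for all sufficiently small $\delta\ge0$. Each round measures all stabilizer generators in a time independent of $N_{\rm tot}$. The failure probability after $T$ rounds is at most $T e^{-\Omega(\sqrt{N_{\rm tot}})}$.*

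The proof is in Appendix B.

### C. Thresholds and optimal rates

The known bound on space overhead in terms of the quantum capacity of the storage noise [21] becomes trivial as $\delta\to0$. However, any nonzero storage noise forces the stored information through the gates, and this gives bounds that do not depend on $\delta$.

**Theorem 3.** *For every $R_e$, $Q\le1-p_e$ for biased erasures and $Q\le(1-p_e)/(1+p_e)$ for unbiased erasures.*

The proof is in Appendix C. The second expression also arises, in a different model, for erasure channels with backward communication [22].

Setting $R_e=1$ in Theorems 2 and 3 gives, for all $p<1$,

$$Q_{\rm biased}=1-p,\qquad 1-2p\le Q_{\rm unbiased}\le\frac{1-p}{1+p}.\tag{6}$$

LDPC memories are therefore exactly optimal for pure biased erasure, and optimal to first order in $p$ for pure unbiased erasure. Biasing the erasures strictly increases the capacity for every $0<p<1$. With Pauli errors present, the biased bounds differ by $O(q\log(1/q))$.

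For $R_e=0.98$ and $p=0.5$ we have $r=0.005312$, $\tilde H(4.5r)<0.1970$ and $\tilde H(15.5r)<0.5246$. Hence $R_{\rm b}>0.045$.

For $R_e=0.98$ and $p=0.37$ we have $r=0.003125$, $\tilde H(4.5r)<0.1269$ and $\tilde H(11r)<0.2647$. Hence $R_{\rm u}>0.025$.

Both rates increase as $p$ decreases. Tables I and II collect the results.

**Table I.** Circuit-level thresholds. The first three rows are finite-size numerical estimates from Ref. [6]. The others are proved asymptotic bounds.

| Scheme | Unbiased, $R_e=0.98$ | Biased, $R_e=0.98$ | Unbiased, $R_e=1$ | Biased, $R_e=1$ |
|---|---|---|---|---|
| Surface code | 5.6% | 10.1% | 6.8% | 11.7% |
| La-cross, best family | 4.6% | 7.2% | 6.2% | 9.6% |
| BB | 1.2% | – | – | – |
| La-cross and BB, $m=2$ | – | – | ≥ 14.6% | ≥ 14.6% |
| La-cross and BB, $m=3$ | – | – | ≥ 18.4% | ≥ 18.4% |
| Concatenated, constant rate | **≥ 37%** | **≥ 50%** | ≥ 50% | 100% |

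**Table II.** Bounds on the capacity at $R_e=0.98$, from Theorems 2 and 3.

| $p$ | Unbiased | Biased |
|---|---|---|
| 1% | 0.968–0.981 | 0.975–0.991 |
| 10% | 0.716–0.822 | 0.791–0.902 |
| 37% | 0.025–0.468 | 0.288–0.638 |
| 50% | 0–0.343 | 0.045–0.510 |

At $p=10\%$, about the biased threshold of the surface code, a memory can still store 0.79 logical qubits per physical qubit.

## IV. Implementation costs

All our circuits use the flags in real time. The flags are already needed to reload atoms, but here they also select measurement bases and restart ancilla preparation.

The star circuit needs $w+1=7$ ancillas for each check being measured, and these can be reused. The hub circuit needs $2+4cm$ ancillas per data qubit and $1+2wm$ per check. For the codes above with $m=2$, this is at most 51 ancillas per data qubit. Theorem 1 is proved only for $R_e=1$.

Theorem 2 covers $R_e=0.98$ with negligible ancilla overhead, but it is not a near-term proposal. Its check weights are large constants. The number of preparation attempts is exponential in the size of the postselected circuit, so the cycle time is a very large constant and the tolerated $\delta$ is correspondingly small. We also make no claim about efficient decoding. The theorem shows what the gate noise of Ref. [6] permits when storage is as good as that model assumes.

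## V. Conclusions

Under erasure-biased gate noise, constant-rate LDPC memories can tolerate far larger error rates than those found in simulations with standard circuits. At 98% conversion, the threshold is at least 37% for unbiased erasures and at least 50% for biased ones. For pure biased erasure, the optimal rate is exactly $1-p$. Under pure erasure, La-cross and BB codes inherit their code-capacity performance with bounded overhead.

The exact capacity for unbiased erasures remains open. So does the performance of the star and hub circuits at $R_e<1$, which is a natural subject for simulations.

## Appendix A: Postselected ancilla preparation

We prove Lemma 1. Attempts with a flag are discarded, so each CNOT carries depolarizing noise of strength $q$. If $q=0$, any encoding circuit will do, so assume $q>0$.

We prepare the state in postselected surface codes, unencode it as in Ref. [23], and purify it by recurrence [24]. The overall plan is Knill's [10], and the statistical mechanics of postselection is studied in Ref. [25]. We treat $X$ errors and indicate where $Z$ errors differ.

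### 1. A postselection inequality

Write the error after gate $g$ as $(x_g,z_g)\in\mathbb F_2^2\times\mathbb F_2^2$. Its probability is $a+b\,\mathbb 1[x_g=z_g=0]$, with $a=q/15$ and $b=1-16q/15>0$.

A *detector* is a parity of $Z$-type outcomes, or of $X$-type outcomes, that is deterministic without noise. We accept when all detectors in a given list have their ideal values. Acceptance then means $x\in U$ and $z\in V$ for two linear spaces $U,V$.

A *fault* is a gate together with a nonzero value of $x_g$. A *pattern* $y$ is a set of faults on distinct gates, and $|y|$ is its size.

**Lemma A1.** *If $y\in U$, then $\Pr[y\subseteq x\mid\text{accept}]\le r^{|y|}$.*

*Proof.* Let there be $G$ gates, and let $x\in U$ have support $S$. Summing over $z\in V$ and expanding the product over gates, the unnormalized probability of $x$ is

$$W(S)=\sum_{J\cap S=\emptyset}a^{G-|J|}\,b^{|J|}\,|V_J|,\qquad V_J=\{z\in V:\ z|_J=0\}.$$

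For $g\notin S$, pair each set $J\not\ni g$ with $J\cup\{g\}$. Since $|V_{J\cup\{g\}}|\ge|V_J|/4$,

$$W(S)\ge\Big(1+\frac b{4a}\Big)W(S\cup\{g\})=\frac1r\,W(S\cup\{g\}).$$

Removing $y$ from $x$ is an injective map into $U$, and it increases the weight by a factor of at least $r^{-|y|}$. ∎

A nonempty pattern in $U$ is *irreducible* if no proper nonempty subpattern lies in $U$. Every $x\in U$ is a disjoint union of irreducible patterns.

If each detector is flipped by at most $\Delta$ faults, then at most $\Delta^{\ell-1}$ irreducible patterns of size $\ell$ contain a given fault. Indeed, such a pattern can be grown by repeatedly adding a fault that flips the first violated detector [16]. A given detector is flipped by at most two of the three faults of a gate, because it is a linear function of $x_g$.

### 2. The surface code stage

Let $|\phi\rangle$ be a CSS state, written as a CNOT circuit acting on qubits in $|0\rangle$ and $|+\rangle$. Encode each qubit in a planar patch with sites $(i,j)$, $0\le i,j\le2L-2$.

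Data qubits sit at even $i+j$. The $Z$ checks sit at odd $i$ and even $j$, and the $X$ checks at even $i$ and odd $j$. Each check acts on those of its neighbors ${\rm N}=(i-1,j)$, ${\rm E}=(i,j+1)$, ${\rm W}=(i,j-1)$, ${\rm S}=(i+1,j)$ that exist. The product $\bar Z_i$ of $Z$ along any of the $L$ even rows is a logical operator.

A round measures the checks one after another in a fixed order, each with one fresh ancilla. The gate order is N, E, W, S for $X$ checks and W, S, N, E for $Z$ checks. The circuit is as follows.

1. Prepare all data qubits of each patch in $|0\rangle$ or in $|+\rangle$, and run a round.
2. Apply the logical CNOTs transversally, one at a time, each followed by a round.
3. Run $L$ more rounds.
4. Measure the qubits with $j>i$ in $Z$ and those with $i>j$ in $X$. Keep the corner $(0,0)$ and discard the rest of the diagonal.

Without noise, Pauli corrections computed from row 0 and column 0 leave the corners in the state $|\phi\rangle$.

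There are three kinds of $Z$-type detectors:

- first-round outcomes on patches prepared in $|0\rangle$;
- comparisons of a check with its previous outcome, or, on the target of a CNOT, with the sum of its previous outcomes on both patches;
- comparisons of the last round with step 4, which exist exactly for checks with $j\ge i+3$.

The $X$-type detectors are their mirror images under $i\leftrightarrow j$. Nothing below depends on the order of checks within a round, so the analysis applies to both types.

**(i) Long patterns are rare.** A detector involves one check in at most three rounds of individual patches. In each of these, it is sensitive to at most 4 gates of that check, 4 gates of other $Z$ checks and 16 gates of overlapping $X$ checks. Adding 4 transversal gates gives 76 gates, so $\Delta\le152$.

By Lemma A1, the probability that $x$ contains an irreducible pattern of size at least $L$, given acceptance of this stage, is at most

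$$3G\sum_{\ell\ge L}(152r)^{\ell-1}.$$

This tends to zero, because $152r\le0.95$ and $G$ is polynomial in $L$. Call a run *good* if neither $x$ nor $z$ contains such a pattern.

**(ii) Short patterns affect at most one corner.** Let $y$ be irreducible with $|y|<L$.

Suppose first that $y$ has no fault in the last round, and let $e$ be the data error it leaves. Take a $Z$-type stabilizer of $|\phi\rangle$, supported on a set $B$ of patches. Followed backwards through the logical circuit, it ends on patches prepared in $|0\rangle$. Along the way the detectors of a fixed check $s$ telescope, so the sum over $B$ of the last-round outcomes of $s$ is a sum of detectors.

The last round is free of faults, so $e$ commutes with $\prod_Bs$ for every $Z$ check $s$. Different rows $\bar Z_i$ differ by products of $Z$ checks. Hence $e$ has the same commutation relation with $\prod_B\bar Z_i$ for every even $i$.

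Each fault creates data errors on at most one even row, and transversal gates preserve rows. So $e$ avoids one of the $L$ even rows and commutes with $\prod_B\bar Z_0$. Thus $y$ acts trivially on $|\phi\rangle$.

Suppose instead that $y$ has a fault in the last round. Its faults are connected through shared detectors, and faults sharing a detector are at most one round apart. So $y$ lies within step 3, and hence in a single patch. It acts as $X$ on that corner if it flips $\bar Z_0$, and trivially otherwise.

**(iii) The patterns that flip a given corner have total weight below 0.2.** In step 3, a detector is sensitive to 8 gates of its own check and at most 4 gates of other $Z$ checks. In an overlapping $X$ check, it is sensitive only to the gates from the first shared qubit to the second. The four possible pairs NE, NW, WS and ES give $2+3+2+3=10$ gates. Hence $\Delta\le44$ here.

Label detectors by their check and by a time $t$, counted backwards. The value $t=0$ denotes the comparison with step 4, which is missing when $j-i\le1$.

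Up to stabilizers, every fault is a measurement error, a single data error, or an error on the pair W, S of an $X$ check. That pair flips two $Z$ checks with the same value of $j-i$. So each fault flips at most two detectors, whose values of $t$ differ by at most 1 and whose values of $j-i$ differ by at most 2.

A fault flips $\bar Z_0$ exactly when it is equivalent to an error on some qubit $(0,2u)$. It then flips only the detector of check $(1,2u)$ at some time $t$, if that detector exists. For given $(u,t)$ there are at most six such faults:

- two on the gates of the $Z$ check;
- three in the $X$ check for which the qubit is E;
- one in the $X$ check for which it is W.

An irreducible pattern that flips $\bar Z_0$ is therefore a path of faults with exactly one end on row 0. Reaching the last row would take $L$ faults, so a short path must end at a missing detector. This needs at least $k=\max(t,u-1)$ further faults.

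There are $2(k+1)$ pairs $(u,t)$ with a given $k$. The total weight of these patterns is thus

$$\sum_yr^{|y|}\le\sum_{k\ge0}2(k+1)\,6r\,\frac{(44r)^k}{1-44r}=\frac{12r}{(1-44r)^3}<0.2.\tag{A1}$$

### 3. Purification

An *$X$ test* acts on a pair $b,b'$ stabilized by $Z_bZ_{b'}$. It applies a CNOT from $b$ to $b'$, measures $b'$ in $Z$, and accepts outcome 0. A *$Z$ test* is the mirror image. One *level* takes four qubits, applies $Z$ tests to two pairs, and applies an $X$ test to the two survivors.

Let $|\phi\rangle$ be $|\psi\rangle$ with each qubit encoded in $\lambda$ levels of the corresponding four-qubit code. It is a CSS state. We prepare it as above and decode it by the tests.

Say that a qubit in this decoding tree has *weight at most $\alpha$* if there is a family of patterns with $\sum_yr^{|y|}\le\alpha$ such that:

- each member passes the surface code stage and all tests up to this qubit, and acts as $X$ on this qubit alone;
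- whenever the qubit carries an $X$ error in a good accepted run, $x$ contains a member.

By (ii) and (iii), the corners have weight at most 0.2.

Let both inputs of a test have weight at most $\alpha$. In a $Z$ test, an $X$ error on the output requires an error on one input or one of two gate faults. The output therefore has weight at most $2\alpha+2r$.

In an accepted $X$ test, an $X$ error on the output arises in one of four ways:

- the gate fault is $X_b$;
- there is no gate fault and both inputs are wrong;
- the gate fault is $X_{b'}$ and input $b$ is wrong;
- the gate fault is $X_bX_{b'}$ and input $b'$ is wrong.

Each combination passes the test by itself. The output therefore has weight at most $r+\alpha^2+2\alpha r$.

For $Z$ errors the two tests exchange roles. One level maps the weights for the two error types by

$$F_X(\alpha)=r+4(\alpha+r)^2+4r(\alpha+r),\qquad F_Z(\alpha)=4r+2\alpha^2+4\alpha r.$$

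Both maps are convex and increasing. For $r\le1/160$,

$$F_X(0.2)<0.182,\qquad F_X(1.25r)=r+29.25r^2<1.25r,$$

$$F_Z(0.2)\le0.11,\qquad F_Z(4.5r)=4r+58.5r^2<4.5r.$$

So for some finite $\lambda$, independent of $L$, the outputs have weights at most $1.25r$ and $4.5r$.

Suppose that all outputs in $I$ carry $X$ errors in a good accepted run. Then $x$ contains one member of the family of each of these outputs. The members use disjoint gates, and their union passes every detector and test. Lemma A1, applied to the whole circuit, bounds the probability by $(1.25r)^{|I|}$. The bound for $Z$ errors follows in the same way.

Finally, each test passes with probability at least $q/15$ whatever its input, because a fault on its gate can set the outcome. The number of tests does not depend on $L$. Conditioning on them therefore multiplies the probability in (i) by a constant, and a large $L$ makes it smaller than $\gamma$. ∎

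## Appendix B: Proof of Theorem 2

### 1. Teleportation

Take an inner $[[n,\kappa]]$ CSS code. We need preparation and measurement in the $X$ and $Z$ bases, the identity, and CNOT, each acting in parallel on all $\kappa$ logical qubits.

Preparations use Lemma 1 directly, and measurements are transversal. The identity and CNOT are teleported through their encoded Choi states [8]. All these resource states are CSS states.

To teleport, apply a CNOT from each data qubit $d$ to the matching input qubit $t$ of the resource. Then measure $d$ in $X$ and $t$ in $Z$. Without errors, the two outcome strings are codewords of the two classical codes that define the inner code. If both strings are decoded correctly, the logical operation is applied up to a known Pauli operator. The output then carries only the errors of the resource state.

For unbiased erasures, a flag erases both outcomes.

For biased erasures, encode each input qubit of the resource in a pair $t,t'$ stabilized by $Z_tZ_{t'}$. Without a flag, also measure $t'$ in $X$ and add its outcome to that of $d$. A flag applies only a random $Z_d$ and a random $X_t$. In that case measure $d$ and $t'$ in $Z$, which recovers the $ZZ$ outcome. Only the $XX$ outcome is erased.

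An unflagged gate flips a given outcome with probability $8q/15\le2r$. The data block, the resource and these gates are independent sources of error. Their local stochastic parameters add, as one sees by summing over which source affects each position.

Given the flags, and on the good events of Lemma 1, each string thus has an erasure probability $\theta$ and an error parameter $\eta$ as follows.

| String | Unbiased | Biased |
|---|---|---|
| $ZZ$ outcomes | $\theta=p_e$, $\eta=2(1.25r)+2r=4.5r$ | $\theta=0$, $\eta=4.5r$ |
| $XX$ outcomes | $\theta=p_e$, $\eta=2(4.5r)+2r=11r$ | $\theta=p_e$, $\eta=3(4.5r)+2r=15.5r$ |

A transversal measurement obeys the same bounds if we discard a random fraction $\theta$ of its outcomes.

### 2. The inner code

Choose the row spaces of the two parity-check matrices uniformly among orthogonal pairs of prescribed dimensions. By symmetry, a fixed nonzero vector passes all $\mu$ checks of one type with probability at most $2^{-\mu}$.

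Consider one string, with erased set $E$, $n'=n-|E|$ other positions, and error $v$ on those positions. Fix $\eta'$ slightly above $\eta$. The decoder seeks an error with the observed syndrome that has weight at most $\eta'n'$ outside $E$.

On the good events, the expectation of $(1+\sigma)^{|v|}$ is at most $(1+\sigma\eta)^{n'}$. Markov's inequality with a small $\sigma>0$ shows that $|v|>\eta'n'$ is exponentially unlikely.

Otherwise, failure requires a second candidate with the same syndrome. There are at most $2^{|E|+n'H_2(\eta')}$ candidates.

The distribution of $v$ may depend on the code, but for every code each $v$ has probability at most $\eta^{|v|}$. Using this bound and then averaging over codes, the probability of a second candidate is at most

$$\sum_v\eta^{|v|}\,2^{|E|+n'H_2(\eta')-\mu}=(1+\eta)^{n'}\,2^{|E|+n'H_2(\eta')-\mu}.$$

Since $|E|/n$ concentrates at $\theta$, this vanishes as $n\to\infty$ whenever

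$$\mu/n>\theta+(1-\theta)\tilde H(\eta)$$

and $\eta'$ is close enough to $\eta$.

Adding the redundancies of the two strings gives Eqs. (4) and (5). So there are inner codes with $\kappa/n$ arbitrarily close to these rates and with arbitrarily small decoding failure probability.

### 3. The outer code

Fix $\zeta>0$. Hypergraph products of good high-rate classical LDPC codes have bounded $w$ and $c$, rate at least $1-\zeta$, at most $\zeta N$ checks, and distance $D=\Omega(\sqrt N)$ [26].

Take $\kappa$ copies of such a code, and store the $j$th qubits of all copies in inner block $j$. The resulting code is LDPC. In each round, measure the outer checks in constant depth with one inner block per check, and teleport every data block at least once.

Allow a fixed number of attempts for each resource, and substitute maximally mixed qubits if all are rejected. Call an operation *failed* in either of two cases:

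- one of its decodings fails;
- it, or an operation that produced one of its inputs, ran out of attempts or suffered a background fault, including while waiting.

A failed operation causes a logical Pauli error on its own blocks.

Let $f$ bound the probability of failure. Each failure event depends on the randomness of at most three operations, and each operation enters at most three events. Any set $J$ of events thus contains $|J|/7$ independent ones, so failures are local stochastic with parameter $f^{1/7}$.

The outer circuit has constant depth and bounded degree. In each outer copy, the resulting data and syndrome errors are therefore local stochastic with a parameter $f'$ that tends to zero with $f$.

Minimum-weight decoding is now analyzed as in Refs. [16, 19]. A logical failure requires an irreducible undetectable spacetime error of some weight $\ell\ge D$, at least half of which really occurred. Each detector involves at most $w+2$ errors, so there are $O(NT)(w+2)^\ell$ candidates. The failure probability is at most

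$$O(\kappa NT)\sum_{\ell\ge D}\big[2(w+2)\sqrt{f'}\,\big]^\ell=Te^{-\Omega(\sqrt N)},$$

once $f$ is below a constant that depends only on the outer family.

It remains to count qubits and fix the constants. First choose the inner code, $\gamma$ and the number of attempts, so that $f$ is small enough at $\delta=0$. Each operation then needs at most $M$ qubits and $M$ steps, with $M$ independent of $N$.

Provide $\lceil\zeta N/M\rceil$ workspaces and use them in turn. A round then takes a time independent of $N$, so a small enough $\delta>0$ keeps $f$ small. Finally,

$$K\ge\kappa(1-\zeta)N,\qquad N_{\rm tot}\le n(1+\zeta)N+\zeta N+M.$$

Taking $\zeta$ small proves the theorem. ∎

## Appendix C: Proof of Theorem 3

Let the input be maximally entangled with a reference $\mathsf R$ of $K$ qubits. Keep a classical record of all outcomes, flags, Pauli errors and Kraus indices of the encoder. Treat a background fault as a $Z$ measurement followed by a random preparation. Revealing this record can only help the decoder. All entropies $S$ below are conditioned on it.

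At first all $N_{\rm tot}$ qubits belong to a set $\mathsf A$. A qubit leaves $\mathsf A$ when it is first measured, reset, or used in a CZ gate. The remaining qubits of the memory form $\mathsf B$. A qubit of $\mathsf A$ that is lost in an unbiased erasure is placed in an environment $\mathsf E$, and its replacement joins $\mathsf B$. Given the record, the state on $\mathsf{RABE}$ is pure.

**Unbiased erasures.** Define

$$\Phi=S(\mathsf{RA}|\mathsf E)+p_eS(\mathsf{RA})=S(\mathsf B)-S(\mathsf E)+p_eS(\mathsf{BE}).$$

Initially $\Phi=0$. Single-qubit unitaries leave it unchanged. Operations within $\mathsf B$ do not increase it, by concavity of entropy and conditional entropy. Two cases remain.

*A qubit of $\mathsf A$ is measured.* Let $\chi_{\mathsf B},\chi_{\mathsf E},\chi_{\mathsf{BE}}$ be the resulting decreases of the three entropies. They are Holevo quantities of one bit, so $\chi_{\mathsf B}\ge0$, $\chi_{\mathsf E}\le1$ and $\chi_{\mathsf{BE}}\ge\chi_{\mathsf E}$. The change in $\Phi$ is

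$$-\chi_{\mathsf B}+\chi_{\mathsf E}-p_e\chi_{\mathsf{BE}}\le1-p_e.$$

*A gate acts on a set $\mathsf C$ of one or two qubits of $\mathsf A$.* Without a flag, $\mathsf C$ moves to $\mathsf B$, and $S(\mathsf{RA}|\mathsf E)$ grows by at most $|\mathsf C|$. With a flag, $\mathsf C$ moves to $\mathsf E$, and $S(\mathsf{RA}|\mathsf E)$ changes by $-S(\mathsf C|\mathsf E)$.

In both cases $S(\mathsf{RA})$ changes by $S(\mathsf C|\mathsf{BE})$, which is at most $S(\mathsf C|\mathsf E)$ by strong subadditivity. The flag is independent of the past, so the mean change in $\Phi$ is at most

$$(1-p_e)|\mathsf C|-p_eS(\mathsf C|\mathsf E)+p_eS(\mathsf C|\mathsf E)=(1-p_e)|\mathsf C|.$$

Each qubit leaves $\mathsf A$ at most once. After $T$ steps, at most $(1-\delta)^TN_{\rm tot}$ qubits remain in $\mathsf A$ on average. Moving them to $\mathsf B$ adds at most 2 each, so finally

$$\Phi\le(1-p_e)N_{\rm tot}+2(1-\delta)^TN_{\rm tot}.\tag{C1}$$

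Now $\mathsf A$ is empty. If the decoder has entanglement infidelity $\epsilon$, the quantum Fano inequality and data processing give

$$S(\mathsf R)\ge S(\mathsf R|\mathsf E)=-S(\mathsf R|\mathsf B)\ge(1-4\epsilon)K-2.$$

Hence $\Phi\ge(1+p_e)[(1-4\epsilon)K-2]$. Comparing with Eq. (C1), and letting $T=N_{\rm tot}\to\infty$ and $\epsilon\to0$, gives $Q\le(1-p_e)/(1+p_e)$.

**Biased erasures.** A flagged gate is equivalent to a $Z$ measurement of both qubits, so $\mathsf E$ stays empty. Take $\Phi=S(\mathsf{RA})$. Measurements and flagged gates do not increase it, and an unflagged gate increases it by at most $|\mathsf C|$. Equation (C1) holds again, while finally $\Phi=S(\mathsf R)\ge(1-4\epsilon)K-2$. Hence $Q\le1-p_e$. ∎
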